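\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CLp}{\mathrm{CL}\pi}
\newcommand{\Lp}{\lambda\pi}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\mred}{\twoheadrightarrow}
\newcommand{\hd}{\to_h}
\newcommand{\ev}[1]{\Downarrow_{#1}}
\newcommand{\hsim}{\mathrel{\widehat{\sim}}}
\newcommand{\how}{\mathrel{\triangleright}}
\newcommand{\hhow}{\mathrel{\widehat{\triangleright}}}
\newcommand{\eps}{\varepsilon}

\title{Conditional Rewriting for Surjective Pairing\\[.5ex]
\large Confluence and Normalization}
\author{Claude}
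\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding surjective pairing to the $\lambda$-calculus or to combinatory logic
destroys confluence. Klop and de Vrijer studied a variant in which the
non-left-linear rule is replaced by two conditional rules that test
convertibility instead of identity. In 1989 they left open whether this variant
is confluent. For combinatory logic the question is Problem~17 of the RTA list
of open problems.

We prove confluence for both calculi, and show that one of the two conditional
rules is enough. One step of the proof resembles the orthogonalization of overlapping redexes
from weakly orthogonal rewriting, for overlaps that are trivial only up to
conversion. We also obtain a recursive normalizing many-step strategy.
\end{abstract}

\section{Introduction}

Overlaps between rules do no harm to finitary confluence if they are trivial and
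the rules are left-linear. Without left-linearity the situation is much less
clear. The classical test case is surjective pairing:
\[
  D_1(Dxy)\to x \qquad D_2(Dxy)\to y \qquad D(D_1x)(D_2x)\to x .
\]
Klop~\cite{Klo80} showed that adding these rules to the $\lambda$-calculus or
to combinatory logic gives a system that is not confluent. A natural repair,
studied in~\cite{Vri89,KV89}, replaces the third rule by
\[
  D(D_1x)(D_2y)\to x \quad\text{if } x=y,
  \qquad\qquad
  D(D_1x)(D_2y)\to y \quad\text{if } x=y,
\]
where $=$ is convertibility. This leaves the equational theory unchanged. Is the
resulting system confluent? For the $\lambda$-calculus this is stated as an open
problem in~\cite{KV89}. For combinatory logic it is Problem~17
of~\cite{DJK91}, due to de Vrijer, which also asks for an effective normal form
strategy.

We show that both systems are confluent, already without the second conditional
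rule (Theorem~\ref{thm:cr}). The closest earlier results are de Vrijer's
Church--Rosser property \emph{modulo} an equivalence, from which he derived
conservativity over the $\lambda$-calculus~\cite{Vri89}, and uniqueness of
normal forms~\cite{KV89}. St{\o}vring~\cite{Sto06} gave a confluent system for a
strictly larger theory, with surjectivity oriented as an expansion.
Czajka~\cite{Cza17} solved de Vrijer's related Problem~15, on conditional rules
for Booleans. We know of no earlier solution for pairing.

The overlaps we meet recall the analysis by Endrullis, Grabmayer, Hendriks, Klop and
van Oostrom~\cite{EGHKO14} of chains of overlapping cancellations, and one step
of our proof resembles their use
of \emph{orthogonalization}: a redex is traded for overlapping redexes with the
same effect. Section~\ref{sec:overlaps} explains why this does not apply
directly. Section~\ref{sec:head} singles out conditional steps that no
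projection can overlap. Section~\ref{sec:ortho} describes joins in which all
other conditional steps come last, and proves an orthogonalization lemma for
them. Section~\ref{sec:cr} shows that every conversion has such a join.
Section~\ref{sec:strategy} gives a recursive normalizing strategy. It is a
many-step strategy; we leave the one-step version open.

\section{Basic Definitions}

We refer to~\cite{Bar84} for the $\lambda$-calculus and combinatory logic. We
write $\equiv$ for identity of terms, modulo renaming of bound variables, and
$\mred$ for the reflexive--transitive closure of a relation $\to$. Rules may be
applied in any context. The letter $i$ ranges over $\{1,2\}$.

\begin{definition}
The terms of $\CLp$ are built by application from variables and the constants
$I,K,S,D,D_1,D_2$. The terms of $\Lp$ are the $\lambda$-terms over the constants
$D,D_1,D_2$. The \emph{basic rules} are $D_i(DM_1M_2)\to M_i$ together with
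\begin{align*}
  &IM\to M,\quad KMN\to M,\quad SMNP\to MP(NP) &&\text{in } \CLp,\\
  &(\lambda x.M)N\to M[N/x] &&\text{in } \Lp.
\end{align*}
The relation $\to_{sp}$ is generated by the basic rules and
\[
  D(D_1M)(D_2M)\to M. \tag{sp}
\]
Its convertibility relation is written $=$.
\end{definition}

\begin{definition}
The relation $\to_{lr}$ is generated by the basic rules and
\begin{align*}
  D(D_1M)(D_2N)&\to M \quad\text{if } M=N, \tag{l}\\
  D(D_1M)(D_2N)&\to N \quad\text{if } M=N. \tag{r}
\end{align*}
The relation $\to_l$ is generated by the basic rules and (l).
\end{definition}

Every conditional step is valid for $=$, and (sp) is a special case of (l). So
$\to_l$ and $\to_{lr}$ both have $=$ as their convertibility relation. For the
same reason nothing changes if the conditions are read as convertibility in the
conditional system itself, as in~\cite{DJK91}.

It is convenient to give pairs, projections and partial applications their own
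syntax. From now on we fix one of the two calculi and treat both by the same
text.

\begin{definition}
\emph{Extended terms} are obtained by adding the term formers
\[
  \pr{M}{N},\quad \pi_1M,\quad \pi_2M,\quad D'(M),
\]
and, for $\CLp$, also $K'(M)$, $S'(M)$ and $S''(M,N)$. A \emph{value} $V$ is a
constant, an abstraction, or a term whose outermost former is primed. For a
value $V$ and a term $Z$ define $V\cdot Z$ by
\[
\begin{array}{lll}
  (\lambda x.M)\cdot Z\equiv M[Z/x] & I\cdot Z\equiv Z
     & D_i\cdot Z\equiv \pi_iZ\\
  D\cdot Z\equiv D'(Z) & D'(M)\cdot Z\equiv\pr{M}{Z} & \\
  K\cdot Z\equiv K'(Z) & K'(M)\cdot Z\equiv M & \\
  S\cdot Z\equiv S'(Z) & S'(M)\cdot Z\equiv S''(M,Z)
     & S''(M,N)\cdot Z\equiv MZ(NZ).
\end{array}
\]
The basic rules on extended terms are $VZ\to V\cdot Z$ and
$\pi_i\pr{M_1}{M_2}\to M_i$. The rules (sp), (l) and (r) get the left-hand sides
$\pr{\pi_1M}{\pi_2M}$ and $\pr{\pi_1M}{\pi_2N}$. The relations $=$ and $\to_l$
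are then defined as before.
\end{definition}

\begin{lemma}\label{lem:transfer}
If any two convertible extended terms have a common $\to_l$-reduct, then the
same holds in the original calculus.
\end{lemma}

\begin{proof}
Let $\lfloor M\rfloor$ be obtained from $M$ by replacing $\pr{P}{Q}$ by $DPQ$,
$\pi_iP$ by $D_iP$, and each primed former by the corresponding partial
application, such as $S''(P,Q)$ by $SPQ$. This map fixes the original terms and
commutes with substitution. It sends a basic step to at most one basic step, and
an (sp)-step to an (sp)-step. So it preserves $=$, and therefore also $\mred_l$.

Conversely, the two sides of each original rule are convertible as extended
terms. Thus convertible original terms have a common extended reduct $P$, and
$\lfloor P\rfloor$ is a common reduct in the original calculus.
\end{proof}

Up to Theorem~\ref{thm:cr}, `term' means extended term, and a \emph{pair} is a
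term $\pr{M}{N}$. The letters $u,v,w$ range over words in $\{1,2\}^*$. We put
$\pi_\eps M\equiv M$ and $\pi_{wi}M\equiv\pi_i(\pi_wM)$, so that
$\pi_{wv}M\equiv\pi_v(\pi_wM)$.

For a relation $R$ on terms, $M\mathrel{\widehat R}N$ means that $M$ and $N$ are
the same variable or constant, or that they have the same outermost former and
their corresponding immediate subterms are related by $R$. For abstractions the
bound variables are chosen equal.

\section{Overlaps of Projection and Surjectivity}\label{sec:overlaps}

This section is only motivation. We first recall what the conditional rules
repair.

\begin{example}\label{ex:klop}
Klop's counterexample has the following shape. Let $e$ be a variable, and put
$[M]\equiv\lambda z.zM$ and
$T(M,N)\equiv\pr{\pi_1[M]}{\pi_2[N]}(\lambda y.e)$. Fixed points give terms with
$Cx\mred T(x,Cx)$ and $A\mred CA$. Then $CA\mred T(CA,CA)\mred_{sp} e$. Hence
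$A\mred_{sp}e$, and so also $CA\mred_{sp}Ce$. To reduce $Ce\mred T(e,Ce)$ to $e$
by (sp), one would first have to reduce $Ce$ to $e$. Rule (l) applies at once,
because $e=Ce$.
\end{example}

Read $\pi_1$ as $\mathsf P$ and $\pr{\cdot}{N}$ as $\mathsf S$. Then projection
and surjectivity become the two cancellation rules $\mathsf{PS}\to\eps$ and
$\mathsf{SP}\to\eps$ of~\cite{EGHKO14}, and a tower of alternating symbols is a
chain of overlapping redexes. For (sp) these overlaps can be orthogonalized. If
$M$ is a pair, then contracting $\pr{\pi_1M}{\pi_2M}$ has the same effect as
contracting its two inner projections. For (l) this holds only up to conversion.

\begin{example}\label{ex:peaks}
Let $M=N$. There are peaks
\begin{align*}
  M \;\leftarrow\; &\pr{\pi_1M}{\pi_2N}\;\to\;\pr{M_1}{\pi_2N}
     &&\text{if } M\equiv\pr{M_1}{M_2},\\
  \pi_2M\;\leftarrow\;&\pi_2\pr{\pi_1M}{\pi_2N}\;\to\;\pi_2N .
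\end{align*}
Closing them requires a join for the conversion $M=N$ in the condition. That is
another instance of the statement to be proved.
\end{example}

We avoid both peaks by using (l) in two situations only. The first is that of
Example~\ref{ex:klop}: the pair is applied to an argument, and $M$ and $N$ are
values. Then no projection overlaps it from outside or from inside. The second
is at the end of a join, when no projection is left to be done.

\section{Head Steps}\label{sec:head}

The judgement $M\ev{w}V$ below says that $M$ evaluates to the projection
$\pi_wV$ of a value, possibly split up into nested pairs.

\begin{definition}
\emph{Head steps} $M\hd M'$ and \emph{evaluations} $M\ev{w}V$ are defined
together by induction:
\begin{itemize}
\item[(h1)] $MZ\hd V\cdot Z$ if $M\ev{\eps}V$;
\item[(h2)] $\pi_i\pr{M_1}{M_2}\hd M_i$;
\item[(h3)] $\pi_iM\hd\pi_iM'$ if $M\hd M'$;
\item[(v1)] $\pi_wV\ev{w}V$;
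\item[(v2)] $\pr{M_1}{M_2}\ev{w}V_1$ if $M_1\ev{w1}V_1$, $M_2\ev{w2}V_2$ and
  $V_1=V_2$;
\item[(v3)] $M\ev{w}V$ if $M\hd M'$ and $M'\ev{w}V$.
\end{itemize}
Head steps are not closed under any other contexts.
\end{definition}

\begin{lemma}\label{lem:head}\leavevmode
\begin{enumerate}
\item[(i)] Pairs and terms $\pi_wV$ have no head step. Every term $M$ has at
  most one head step, and $M\ev{w}V$ holds for at most one choice of $w$
  and~$V$.
\item[(ii)] Head steps and evaluations are preserved by substitution.
\item[(iii)] If $M\hd M'$ then $M\mred_lM'$. If $M\ev{w}V$ then
  $M\mred_l\pi_wV$.
\item[(iv)] If $M\hd M'$, then $M$ and $M'$ have the same evaluations.
\item[(v)] $M\ev{w}V$ if and only if $\pr{\pi_1M}{\pi_2M}\ev{w}V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pairs and values have no head step, and then neither has $\pi_wV$, by induction
on~$w$. So at most one of (h1)--(h3), and at most one of (v1)--(v3), applies to
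a given term. Uniqueness follows by induction on derivations. This proves~(i),
and (iv) is a consequence.

Items (ii) and (iii) are inductions on derivations. For (ii), note that values
and convertibility are preserved by substitution. For (iii), in case (v2), we
have $\pr{M_1}{M_2}\mred_l\pr{\pi_1\pi_wV_1}{\pi_2\pi_wV_2}\to_l\pi_wV_1$.

The right-hand side of (v) says that $\pi_1M\ev{w1}V$ and $\pi_2M\ev{w2}V'$ for
some $V'=V$. We derive this from $M\ev{w}V$ by induction. In case (v1) take
$V'\equiv V$. In case (v2) use (h2) and (v3). In case (v3) use the induction
hypothesis, (h3) and (v3).

For the converse we use induction on the derivation of $\pi_1M\ev{w1}V$. If
$M\hd M'$, then $\pi_iM\hd\pi_iM'$. By (iv) and the induction hypothesis
$M'\ev{w}V$, so $M\ev{w}V$. If $M\equiv\pr{M_1}{M_2}$, then (iv) gives
$M_1\ev{w1}V$ and $M_2\ev{w2}V'$, and (v2) applies. Otherwise $\pi_1M$ has no
head step. The derivation is then an instance of (v1), so $M\equiv\pi_wV$.
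\end{proof}

\section{An Orthogonalization Lemma for Pairs}\label{sec:ortho}

We now describe the joins that we shall construct. The judgement $M\sim_wN$
compares $M$ with $\pi_wN$, while forbidding the displayed projections $\pi_w$
to be contracted.

\begin{definition}
The relations $\sim_w$, with $\sim$ short for $\sim_\eps$, are defined
inductively:
\begin{center}
\begin{tabular}{lll}
(cong) & $M\sim N$ & if $M\hsim N$;\\
(sym)  & $M\sim N$ & if $N\sim M$;\\
(head) & $M\sim_wN$ & if $M\hd M'$ and $M'\sim_wN$;\\
(pair) & $\pr{M_1}{M_2}\sim_wN$ & if $M_1\sim_{w1}N$ and $M_2\sim_{w2}N$;\\
(proj) & $\pi_iM\sim_{wi}N$ & if $M\sim_wN$.
\end{tabular}
\end{center}
If $M\sim N$, we call $M$ and $N$ \emph{aligned}.
\end{definition}

Only the last three rules can derive a judgement with a non-empty index, and
they leave its right-hand term unchanged.

\begin{remark}
Comparing terms by head reduction, and a pair with a term by taking projections,
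is familiar from conversion algorithms in type theory~\cite{Coq91,AC07}. Here
the terms need not normalize, and the index $w$ is what allows a common reduct
to be read off.
\end{remark}

\begin{lemma}[Joining]\label{lem:join}
If $M\sim_wN$, then there is a $P$ with $M\mred_l\pi_wP$ and $N\mred_lP$. In
particular, aligned terms are convertible.
\end{lemma}

\begin{proof}
We use induction on the derivation. Cases (cong), (sym) and (proj) are
immediate, and (head) follows from Lemma~\ref{lem:head}(iii). In case (pair)
there are $P_1,P_2$ with $M_i\mred_l\pi_i\pi_wP_i$ and $N\mred_lP_i$. Then
$P_1=P_2$, so
\[
  \pr{M_1}{M_2}\mred_l\pr{\pi_1\pi_wP_1}{\pi_2\pi_wP_2}\to_l\pi_wP_1.
  \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(i)] The relation $\sim$ is reflexive. If $M\sim_wN$ and $P\sim Q$, then
  $M[P/x]\sim_wN[Q/x]$. Hence $V\hsim V'$ and $Z\sim Z'$ imply
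  $V\cdot Z\sim V'\cdot Z'$.
\item[(ii)] If $M\sim_{iw}N$, then $M\sim_w\pi_iN$.
\item[(iii)] If $M\sim_wN'$ and $N\hd N'$, then $M\sim_wN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Reflexivity follows from (cong). The second claim is an induction on the
derivation of $M\sim_wN$, for all $P\sim Q$, with Lemma~\ref{lem:head}(ii) in
case (head). The third claim follows from the second if $V$ is an abstraction,
and from (cong) otherwise.

(ii) We use induction on the derivation and reapply its last rule. The only
exception is (proj) with $w=\eps$. There $M\equiv\pi_iM_0$ with $M_0\sim N$, and
(cong) gives $M\sim\pi_iN$.

(iii) For $w=\eps$ use (sym), (head) and (sym). For $w\neq\eps$ use induction
and reapply the last rule.
\end{proof}

The next three lemmas show that alignment is preserved by head steps.

\begin{lemma}[Projection]\label{lem:proj}
If $M\sim\pr{N_1}{N_2}$, then $\pi_iM\sim N_i$.
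\end{lemma}

\begin{proof}
Let $N\equiv\pr{N_1}{N_2}$. We prove together, by induction on derivations:
\begin{enumerate}
\item[(a)] if $M\sim N$ or $N\sim M$, then $\pi_iM\sim N_i$;
\item[(b)] if $M\sim_{iw}N$, then $M\sim_wN_i$.
\end{enumerate}
Claim (b) is proved like Lemma~\ref{lem:basic}(ii), with the induction
hypothesis (a) in the exceptional case. For (a), case (sym) is the induction
hypothesis. The other cases are as follows.
\begin{itemize}
\item (cong). Then $M\equiv\pr{M_1}{M_2}$ and $\pi_iM\hd M_i\sim N_i$.
\item (head). As $N$ has no head step, $M\hd M'\sim N$. So
  $\pi_iM\hd\pi_iM'\sim N_i$.
\item (pair), deriving $M\sim N$. Then $M\equiv\pr{M_1}{M_2}$ with
  $M_i\sim_iN$. By (b) we have $\pi_iM\hd M_i\sim N_i$.
\item (pair), deriving $N\sim M$. Then $N_i\sim_iM$, so $N_i\sim\pi_iM$ by
  Lemma~\ref{lem:basic}(ii). \qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Values]\label{lem:value}
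If $M\sim\pi_uV$, then $M\ev{u}V'$ for some $V'\hsim V$.
\end{lemma}

\begin{proof}
We prove the following by induction on derivations, for all $u$ and $V$. Suppose
that $M\sim_w\pi_uV$, or that $w=\eps$ and $\pi_uV\sim M$. Then for every word
$v$ there is a $V'\hsim V$ with $\pi_vM\ev{uwv}V'$.

Case (sym) is the induction hypothesis. Consider (cong). If $u=\eps$, then $M$
is a value with $M\hsim V$, and (v1) applies. If $u=u'i$, then $M\equiv\pi_iM_0$
with $M_0$ aligned with $\pi_{u'}V$, and we use the induction hypothesis for the
word $iv$.

The other rules cannot derive $\pi_uV\sim M$, so they act on $M$. In case (head)
we have $\pi_vM\hd\pi_vM'$, and use (v3). In case (proj) we again use the
induction hypothesis for $iv$. In case (pair), $M\equiv\pr{M_1}{M_2}$ with
$M_i\sim_{wi}\pi_uV$. If $v=iv'$, then $\pi_vM\hd\pi_{v'}M_i$, and the induction
hypothesis applies. If $v=\eps$, it gives $M_i\ev{uwi}V_i$ with $V_i\hsim V$.
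Then $V_1=V_2$ by Lemma~\ref{lem:join}, and (v2) applies.
\end{proof}

\begin{lemma}[Head Steps]\label{lem:follow}
Let $M\sim N$.
\begin{enumerate}
\item[(i)] If $N\hd N'$, then $M\sim N'$.
\item[(ii)] If $N\ev{u}V$, then $M\ev{u}V'$ for some $V'\hsim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both items, for all $M$, by induction on the derivation of the head
step or the evaluation. We call this the outer induction.

(ii) Case (v1) is Lemma~\ref{lem:value}. Case (v3) follows from the outer
hypotheses (i) and (ii). In case (v2), $N\equiv\pr{N_1}{N_2}$ with
$N_i\ev{ui}V_i$ and $V\equiv V_1=V_2$. Lemma~\ref{lem:proj} gives
$\pi_iM\sim N_i$. By the outer hypothesis, $\pi_iM\ev{ui}V_i'$ with
$V_i'\hsim V_i$. Hence $V_1'=V_2'$ and $\pr{\pi_1M}{\pi_2M}\ev{u}V_1'$. Now
apply Lemma~\ref{lem:head}(v).

(i) Fix the step $N\hd N'$. By an inner induction on derivations we show, for
all $M$ and $w$:
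\[
  M\sim_wN\ \text{ implies }\ M\sim_wN',
  \qquad\qquad
  N\sim M\ \text{ implies }\ N'\sim M .
\]
Case (sym) is the inner hypothesis. If $M\sim_wN$ is derived by (head), (pair)
or (proj), we use the inner hypothesis and reapply the rule. If $N\sim M$ is
derived by (head), its premise is $N'\sim M$, because head steps are unique. It
cannot be derived by (pair), since $N$ has a head step.

There remains (cong), where $M\hsim N$. We distinguish how $N\hd N'$ arises.
\begin{itemize}
\item (h1). Then $N\equiv N_0Z$, $N_0\ev{\eps}V$ and $N'\equiv V\cdot Z$, while
  $M\equiv M_0Z'$ with $M_0\sim N_0$ and $Z'\sim Z$. The outer hypothesis gives
  $M_0\ev{\eps}V'$ with $V'\hsim V$. So $M\hd V'\cdot Z'\sim N'$ by
  Lemma~\ref{lem:basic}(i).
\item (h2). Then $M\sim N'$ by Lemma~\ref{lem:proj}.
\item (h3). Then $M\sim N'$ by the outer hypothesis and (cong). \qedhere
\end{itemize}
\end{proof}

We can now lift the restriction built into (pair). If $N$ head-reduces to a
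pair, the surjectivity redex is traded for its two inner projections. If it does
not, these projections never become head redexes, and the surjectivity redex can
be kept.

\begin{lemma}[Orthogonalization]\label{lem:ortho}\leavevmode
\begin{enumerate}
\item[(i)] $\pr{M_1}{M_2}\sim N$ if and only if $M_1\sim\pi_1N$ and
  $M_2\sim\pi_2N$.
\item[(ii)] $M\sim N$ if and only if $\pi_1M\sim\pi_1N$ and
  $\pi_2M\sim\pi_2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The `only if' directions are Lemma~\ref{lem:proj} and (cong), respectively.

Call $N$ \emph{neutral} if no sequence of zero or more head steps leads from $N$
to a pair. We claim that for all neutral $N$:
\[
  \text{if } M\sim_w\pi_iN, \text{ or if } w=\eps \text{ and } \pi_iN\sim M,
  \text{ then } M\sim_{iw}N. \tag{$*$}
\]
We use induction on derivations. Case (sym) is the induction hypothesis. In case
(cong), $M\equiv\pi_iM_0$ with $M_0\sim N$, and (proj) applies. If
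$M\sim_w\pi_iN$ is derived by (head), (pair) or (proj), we use the induction
hypothesis and reapply the rule. Finally, let $\pi_iN\sim M$ be derived by
(head). As $N$ is not a pair, the premise is $\pi_iN'\sim M$ with $N\hd N'$, and
$N'$ is neutral. So $M\sim_iN'$, and $M\sim_iN$ by Lemma~\ref{lem:basic}(iii).

(i) Let $M_i\sim\pi_iN$ for both $i$. If $N$ is neutral, $(*)$ gives
$M_i\sim_iN$, and (pair) applies. Otherwise $N\mred_h\pr{N_1}{N_2}$, so
$\pi_iN\mred_hN_i$. By Lemma~\ref{lem:follow} we have $M_i\sim N_i$. Hence
$\pr{M_1}{M_2}\sim\pr{N_1}{N_2}$, and Lemma~\ref{lem:basic}(iii) gives
$\pr{M_1}{M_2}\sim N$.

(ii) Let $\pi_iM\sim\pi_iN$ for both $i$. If $M\mred_h\pr{M_1}{M_2}$, then
$M_i\sim\pi_iN$ by Lemma~\ref{lem:follow}, and $M\sim N$ by (i) and (head). The
case where $N$ is not neutral is symmetric. If both are neutral, $(*)$ gives
$\pi_1M\sim_1N$. Read upwards, its derivation begins with instances of (head)
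that form a sequence $\pi_1M\mred_h\pi_1M'$ with $M\mred_hM'$. These are
followed by (proj), with premise $M'\sim N$. Hence $M\sim N$ by (head).
\end{proof}

\section{Confluence}\label{sec:cr}

It remains to show that alignment is preserved when a rule is applied, in either
direction, anywhere in a term. We first treat the root. To pass to arbitrary
contexts we use Howe's closure construction~\cite{How96}.

\begin{definition}
Two terms \emph{agree} if they have the same evaluations and are aligned with
the same terms. We write $M\approx N$ if $\pi_v(M\sigma)$ and $\pi_v(N\sigma)$
agree for all words $v$ and substitutions $\sigma$.
\end{definition}

Clearly $\approx$ is an equivalence relation that is closed under substitution,
and $M\approx N$ implies $\pi_iM\approx\pi_iN$. Moreover $M\approx N$ implies
$M\sim N$, since $M\sim M$, and hence $M=N$.

\begin{lemma}\label{lem:approx}\leavevmode
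\begin{enumerate}
\item[(i)] If $M\hd N$, then $M\approx N$.
\item[(ii)] $\pr{\pi_1M}{\pi_2M}\approx M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M\hd N$, then $M$ and $N$ agree by Lemma~\ref{lem:head}(iv),
Lemma~\ref{lem:follow}(i) and Lemma~\ref{lem:basic}(iii). Head steps are
preserved by substitution and by projections.

(ii) The statement has the same form after substitution, so we may ignore
$\sigma$. If $v\neq\eps$, then $\pi_v\pr{\pi_1M}{\pi_2M}\hd\pi_vM$, and (i)
applies. For $v=\eps$, the evaluations coincide by Lemma~\ref{lem:head}(v). By
the two items of Lemma~\ref{lem:ortho}, each of $\pr{\pi_1M}{\pi_2M}\sim P$ and
$M\sim P$ is equivalent to $\pi_iM\sim\pi_iP$ for both $i$.
\end{proof}

\begin{definition}
Let $\how$ be the least relation such that $M\hhow P$ and $P\approx N$ imply
$M\how N$.
\end{definition}

\begin{lemma}\label{lem:howe}\leavevmode
\begin{enumerate}
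\item[(i)] The relation $\how$ is reflexive, contains $\hhow$ and $\approx$, and
  is contained in $=$. If $M\how P\approx N$, then $M\how N$.
\item[(ii)] If $M\how N$ and $P\how Q$, then $M[P/x]\how N[Q/x]$. Hence
  $V\hhow V'$ and $Z\how Z'$ imply $V\cdot Z\how V'\cdot Z'$.
\item[(iii)] If $M\to_{sp}N$ or $N\to_{sp}M$, then $M\how N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows by induction on terms, since $\approx$ is an equivalence
contained in $=$. Item (ii) is an induction on $M$, using that $\approx$ is
closed under substitution. For $M\equiv x$ we have $x\approx N$, so
$P\how Q\approx N[Q/x]$.

For (iii), every instance of a basic rule is a head step. By
Lemma~\ref{lem:approx}, the two sides of every instance of a basic rule or of
(sp) are related by the symmetric relation $\approx$. By (i), $\how$ contains
$\approx$ and is closed under contexts.
\end{proof}

\begin{lemma}[Simulation]\label{lem:sim}
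Let $M\how N$.
\begin{enumerate}
\item[(i)] If $M\hd M'$, then $M'\how N$.
\item[(ii)] If $M\ev{w}V$, then $N\ev{w}V'$ for some $V'$ with $V\hhow V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the derivation of the head step or the evaluation. Both
conclusions are unaffected when $N$ is replaced by a $\approx$-equivalent term.
So we may assume $M\hhow N$.
\begin{itemize}
\item (h1). Here $M\equiv M_0Z$ with $M_0\ev{\eps}V$, and $N\equiv N_0Z'$. The
  induction hypothesis gives $N_0\ev{\eps}V'$ with $V\hhow V'$. Then
  $N\hd V'\cdot Z'$, so $V\cdot Z\how V'\cdot Z'\approx N$.
\item (h2). Here $M\equiv\pi_i\pr{M_1}{M_2}$ and $N\equiv\pi_iN_0$, with
  $\pr{N_1}{N_2}\approx N_0$ for some $N_1,N_2$ such that $M_1\how N_1$ and
  $M_2\how N_2$. So $M_i\how N_i\approx\pi_i\pr{N_1}{N_2}\approx N$.
\item (h3) and (v3) follow directly from the induction hypotheses.
\item (v1). Induction on $w$ shows that $\pi_wV\how N$ implies
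  $N\approx\pi_wV'$ for some $V'$ with $V\hhow V'$. This uses that $\approx$ is
  closed under projections. Hence $N\ev{w}V'$.
\item (v2). Here $M\equiv\pr{M_1}{M_2}$ with $M_i\ev{wi}V_i$, and
  $N\equiv\pr{N_1}{N_2}$. The induction hypothesis gives $N_i\ev{wi}V_i'$ with
  $V_i\hhow V_i'$. As $V_1'=V_1=V_2=V_2'$, rule (v2) applies. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Preservation]\label{lem:pres}
If $M\sim_wN$, $M\how M'$ and $N\how N'$, then $M'\sim\pi_wN'$.
\end{lemma}

\begin{proof}
We use induction on the derivation of $M\sim_wN$. Since $\approx$ preserves
alignment and is closed under projections, we may assume $M\hhow M'$ and
$N\hhow N'$.
\begin{itemize}
\item (cong). The induction hypotheses give $M'\hsim N'$.
\item (sym). Use the induction hypothesis and (sym).
\item (head). Here $M\hd M_0\sim_wN$. By Lemma~\ref{lem:sim} we have
  $M_0\how M'$, so the induction hypothesis applies.
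\item (pair). Here $M'\equiv\pr{M_1'}{M_2'}$, and the induction hypotheses give
  $M_i'\sim\pi_i(\pi_wN')$. Now apply Lemma~\ref{lem:ortho}(i).
\item (proj). Use the induction hypothesis and (cong). \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:cr}
In both $\CLp$ and $\Lp$, any two convertible terms have a common
$\to_l$-reduct. In particular, $\to_l$ and $\to_{lr}$ are confluent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer} it suffices to consider extended terms. Let
$M\equiv M_0,M_1,\dots,M_k\equiv N$ be a conversion by $\to_{sp}$-steps. We have
$M\sim M_0$ and $M\how M$. Also $M_j\how M_{j+1}$ by Lemma~\ref{lem:howe}(iii).
So Lemma~\ref{lem:pres} gives $M\sim M_j$ for all $j$, by induction. By
Lemma~\ref{lem:join}, $M$ and $N$ have a common $\to_l$-reduct.

Confluence follows, as ${\to_l}\subseteq{\to_{lr}}\subseteq{=}$.
\end{proof}

We return to the original terms. The theorem gives short proofs of the following
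facts, which for $\Lp$ are due to Klop and de Vrijer~\cite{KV89} and to
de Vrijer~\cite{Vri89}, respectively.

\begin{corollary}\label{cor:un}\leavevmode
\begin{enumerate}
\item[(i)] The relations $\to_{sp}$ and $\to_{lr}$ have the same normal forms,
  and convertible normal forms are identical.
\item[(ii)] Convertible terms without $D,D_1,D_2$ are already convertible in the
  pure $\lambda$-calculus, respectively in pure combinatory logic.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Every $\to_{lr}$-normal form is a $\to_{sp}$-normal form. Suppose a
$\to_{sp}$-normal form contains a conditional redex, and take an innermost one,
$D(D_1M)(D_2N)$. Then $M$ and $N$ are convertible $\to_{lr}$-normal forms, so
$M\equiv N$ by Theorem~\ref{thm:cr}. The redex is then an (sp)-redex, a
contradiction. Uniqueness follows from the theorem.

(ii) A reduction from a term without $D,D_1,D_2$ never creates these constants.
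\end{proof}

\section{A Normalizing Strategy, Effectively}\label{sec:strategy}

Following~\cite[Chapter~13]{Bar84}, a \emph{strategy} is a map $F$ on terms with
$M\mred_{lr}F(M)$ for all $M$. It is \emph{normalizing} if, whenever $M$ has a
normal form, some $F^j(M)$ is that normal form.

The difficulty is that the conditions of (l) and (r) are only semi-decidable. As
in~\cite{BK79}, we use the size $|M|$ of the current term, its number of symbol
occurrences, to bound a search. For terms that cannot grow, confluence decides
the conditions. In this section `reduct' refers to $\mred_{lr}$.

\begin{lemma}\label{lem:explore}
There is an algorithm that, given $M$ and $n\ge|M|$, returns either a reduct of
$M$ of size greater than $n$, or the finite set of all reducts of $M$.
\end{lemma}

\begin{proof}
The algorithm is defined by recursion on $n$. It collects reducts of $M$,
starting from $M$ itself. Let $N$ be a collected term, with $|N|\le n$. For each
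subterm $D(D_1X)(D_2Y)$ of $N$, it calls itself on $X$ with the bound
$n-|N|+|X|$, which is less than $n$, and likewise on $Y$.

If a call returns a reduct exceeding its bound, putting that reduct into $N$
gives a reduct of $M$ of size greater than $n$, which is returned. Otherwise all
reducts of $X$ and $Y$ are known. By Theorem~\ref{thm:cr}, $X=Y$ if and only if
these two finite sets intersect. So all one-step reducts of $N$ can be computed.
If one has size greater than $n$, it is returned; if not, all are collected.

Up to renaming of bound variables, only finitely many terms of size at most $n$
have their free variables among those of $M$. So the process stops.
\end{proof}

\begin{theorem}\label{thm:strategy}
In both $\CLp$ and $\Lp$, there is a total recursive normalizing strategy for
$\to_{lr}$.
\end{theorem}

\begin{proof}
Let $G(M)$ be the larger reduct returned by Lemma~\ref{lem:explore} for $n=|M|$,
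when it returns one. Then $G$ is a partial recursive function with decidable
domain, and $|G(M)|>|M|$.

Convertibility is recursively enumerable, and being a normal form is decidable
by Corollary~\ref{cor:un}(i). So we can effectively enumerate all pairs
$(M_k,N_k)$, $k\ge0$, such that $M_k=N_k$ and $N_k$ is a normal form. Define
$F(M)$ by the first clause that applies.
\begin{enumerate}
\item If $G(M)$ is undefined, we have the set of all reducts of $M$. Let $F(M)$
  be the normal form in this set if there is one, and $M$ otherwise.
\item If $M\equiv G^j(M_k)$ for some $j,k\le|M|$, let $F(M)\equiv N_k$ for the
  least such $k$.
\item Otherwise let $F(M)\equiv G(M)$.
\end{enumerate}
This map is total and recursive. In clause~2 we have $M=N_k$, so
$M\mred_{lr}N_k$ by Theorem~\ref{thm:cr}. Thus $F$ is a strategy.

Let $M$ have a normal form, so that $M\equiv M_k$ for some $k$. By confluence,
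every $F^j(M)$ reduces to that normal form. If none of them is normal, clause~3
is used at every stage. But then $F^k(M)\equiv G^k(M_k)$ has size at least $k$,
and so clause~1 or~2 applies to it. This is a contradiction.
\end{proof}

\section{Conclusions}

We have shown that the conditional version of surjective pairing is confluent
over combinatory logic and over the $\lambda$-calculus. This settles the
confluence questions of~\cite{KV89} and of Problem~17 in~\cite{DJK91}. The main
step is Lemma~\ref{lem:ortho}, which gives up a surjectivity redex when its inner
projections become head redexes. The table shows the situation for $\Lp$, with
the new results in bold.

\begin{center}
\begin{tabular}{l|cc}
  & confluence & unique normal forms\\ \hline
$\to_{sp}$ & no~\cite{Klo80} & yes~\cite{KV89}\\
$\to_{lr}$ & \textbf{yes} & yes~\cite{KV89}\\
$\to_l$    & \textbf{yes} & yes (same normal forms)
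\end{tabular}
\end{center}

Theorem~\ref{thm:strategy} answers the second part of Problem~17 for strategies
that may take several steps at a time. We have not settled the stricter reading.

\begin{question}
Does $\to_{lr}$ have a total recursive normalizing \emph{one-step} strategy?
\end{question}

Our proof does not cover the $\eta$-rule. Contracting $\lambda x.\pr{M}{N}x$
moves a pair out of function position, and the second peak of
Example~\ref{ex:peaks} returns. Uniqueness of normal forms for the extensional
calculus is listed as open in~\cite{Sto06}.

\begin{question}
Is $\to_{lr}$ on $\Lp$ still confluent when $\eta$ is added to both the rules
and the conditions?
\end{question}

\end{document}
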